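\documentclass{basi}
\usepackage{amsmath,amssymb}

\def \n {{\bf{\hat n}}}
\def \rv {{\bf r}}
\def \A {{\cal A}}
\def \eps {\varepsilon}
\newtheorem{result}{Result}

\begin{document}
\title[The all sky search at square root cost]{The coherent all sky search for gravitational waves at a cost of the square root of the number of templates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fully coherent search for unknown rotating neutron stars is limited by computation. With $N$ data samples and $M$ templates, methods based on the fast Fourier transform need of order $M\log N$ operations, and the quantum algorithms proposed so far need of order $\sqrt{MN}\log N$. This article shows that a quantum computer can do the search in $O(\sqrt M+N\log^3N)$ arithmetic operations at any fixed accuracy. The count includes the loading of the data, and no quantum random access memory is used. The detector may follow any fixed superposition of simple harmonic motions, and spindowns are allowed. Without spindown $M$ grows as $N^3$, and the cost falls from $N^3$ (classical) or $N^2$ (quantum) to $N^{3/2}$, with $N^{2/3}$ qubits, apart from logarithms. We also show that, for general motions and data, lowering the quantum exponent $1/2$ of $M$, or the classical exponent $1$, would lower the corresponding exponent for the satisfiability of formulae with clauses of unbounded width.
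\end{abstract}

\section{Introduction}

A neutron star that is not symmetric about its spin axis emits a weak and nearly monochromatic gravitational wave (GW). Months of data must be added in phase before such a wave stands out from the noise. During this time the motion of the detector modulates the signal in a way that depends on the direction of the star. If the star has not been seen electromagnetically, every resolvable direction and frequency has to be tried.

Dhurandhar (2011) estimated that this search involves $N\sim10^{10}$ samples and $10^{13}$ patches in the sky. There are then $M\sim10^{23}$ templates, and the cost is $10^{25}$ operations even without spindown. Building on the stepping method of Schutz, he treated the Doppler modulations as an approximate group. For circular motion he showed that the azimuth of the source can be scanned by a fast Fourier transform (FFT), and he suggested that further savings might be found along these lines.

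Here we ask how far the \emph{power} of $M$ in the cost can be lowered. Our answer combines stepping with quantum search. Section 2 reviews earlier work and states the results. Section 3 constructs the steps, and Section 4 uses them in a quantum algorithm. Section 5 deals with the limits on further improvement.

\section{The all sky, all frequency search}

\subsection{Earlier approaches}

Barycentric resampling (Jaranowski, Kr\'olak \& Schutz 1998; Patel et al. 2010) uses one FFT for each direction. Like the azimuthal FFT, it costs a logarithm per template. Short convolutions that pass from a template to its neighbours are cheaper (Dergachev 2012; for binaries, Nitz, Kacanja \& Soni 2026), but every template is still visited. Hierarchical and pruning methods avoid this (Brady \& Creighton 2000; Cutler, Gholami \& Krishnan 2005; Meinshausen, Bickel \& Rice 2009; Kumar \& Zackay 2026). Their savings can be very large, but they depend on the statistics of the noise, and a template which crosses the coherent threshold may be dismissed on the way.

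Gao et al. (2022) applied the quantum search of Grover (1996) to matched filtering, including continuous waves. With the frequency handled by an FFT inside each Grover iteration, the cost is of order
\begin{equation}
\sqrt{M/N}\times N\log N=\sqrt{MN}\,\log N ,
\label{gao}
\end{equation}
and of order $N$ numbers are stored in qubits. Miyamoto et al. (2022) reduced the number of qubits exponentially, while keeping the same number of oracle calls apart from logarithms. The variant of Guo \& He (2026) has the same asymptotic cost. We know of no better bound for this problem. The factor $\sqrt N$ in equation~(\ref{gao}) is present because each iteration works on the entire data train. It is this factor that we remove.

\subsection{The formulation of the problem}

We take the observation time as the unit of time and put $c=1$. The data $x_j$, which may be complex, are given at $t_j=j/N$, where $0\le j<N=2^H$. We write $\|x\|^2=\sum|x_j|^2$. For a signal of phase $\Phi(t;\theta)$ the output of the matched filter is
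\begin{equation}
Z(\theta)=\frac1{\sqrt N}\sum_j x_j\,e^{-i\Phi(t_j;\theta)} .
\end{equation}
The parameter $\theta$ ranges over a box of fixed dimension $d\ge3$, whose sides $N=K_1\ge K_2\ge\dots\ge K_d\ge1$ are powers of two. We need only one property of the phase. For some $0<\sigma\le1/2$, the function $\Phi(z;\theta)$ is real for real $z$, is analytic at all complex $z$ within a distance $\sigma$ of $[0,1]$, and there satisfies
\begin{equation}
|\partial_z\Phi(z;\theta)-\partial_z\Phi(z;\theta')|\le\max_i|\theta_i-\theta_i'| .
\label{lip}
\end{equation}
The templates are the centres of the unit cubes of the box, so that $M=K_1\cdots K_d$. Apart from a constant, the phase of any signal differs from that of its nearest template by at most $1/4$. Their overlap is therefore at least $\cos(1/4)>0.96$. A finer bank is obtained by rescaling the coordinates.

Let us check that a neutron star fits this description. If $\rv(t)$ is the position of the detector and $\n$ the direction of the source, the phase with $s$ spindowns is
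\begin{equation}
\Phi=\sum_{k=0}^s\frac{\omega_k\,\tau^{k+1}}{k+1},\qquad \tau=t+\rv(t)\cdot\n .
\label{phase}
\end{equation}
Here $0\le\omega_0\le W$, and $|\omega_k|\le W_k$ with $1\le W_k\le W$. Suppose that $\rv$ is analytic within the distance $\sigma$, with $|\rv|,|\rv'|\le\beta\le1/2$ there. For a superposition of simple harmonic motions of highest angular frequency $\Omega$ we may take $\sigma=\min(1/2,1/\Omega)$. For the Earth $\beta$ is of order $10^{-4}$. Now $|\tau|\le2$, and $\partial_z\Phi=(1+\rv'\cdot\n)\sum\omega_k\tau^k$. The derivative of this expression with respect to $\omega_k$ is at most $2^{k+1}$ in modulus, and that with respect to either polar angle of $\n$ is at most $\beta W\sum(k+1)2^k$. Multiplying each coordinate by at least $d$ times its bound gives equation~(\ref{lip}), with $d=s+3$. When $\beta W\ge1$ the sides are of order $W$, $\beta W$, $\beta W$ and $W_1,\dots,W_s$.

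Data sampled near the Nyquist rate contain of order $W$ samples. We can then arrange that $N=K_1$ is the largest side by enlarging the frequency side by a constant factor and padding and interleaving the data with zeros. This only rescales $Z$ by a constant. Without spindown, $M$ is of order $N(\beta W)^2$, the usual product of frequency bins and patches in the sky.

Given a threshold $\rho$ and a tolerance $0<\eps<1$, the \emph{search problem} is the following. If some template has $|Z|\ge\rho+\eps\|x\|$, a template must be returned. Any template returned must have $|Z|\ge\rho-\eps\|x\|$. Nothing is assumed about the noise or about the number of templates above the threshold. In white noise of unit variance $\|x\|\simeq\sqrt N$, so the choice $\eps=1/N$ makes the margin negligible.

An \emph{operation} is an arithmetic operation, or the evaluation of an elementary function, on words of $O(\Lambda)$ bits, where $\Lambda=\log_2(N/\eps)$. A rotation of one qubit also counts as an operation. Each operation takes a number of elementary gates polynomial in $\Lambda$. We assume that $\Phi$ at a given time takes $O(1)$ operations, as it does in equation~(\ref{phase}) with a tabulated ephemeris.

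\subsection{The results}

Put $q=\lceil\log_2(2/\eps)\rceil$. Let $w$ be the least power of two with
\begin{equation}
w\ge4(q+2)/\sigma ,
\label{w}
\end{equation}
and suppose that $w\le N$. For a given motion and tolerance, $w$ is a constant.

\begin{result}
Let $0\le m\le H$ be an integer, let $n_m=\prod_i\max(1,2^{-m}K_i)$, and let $0<\eta<1$. For every data train, a quantum circuit solves the search problem with probability at least $1-\eta$ in
\begin{equation}
O\!\left[\left(w\sqrt M+\sqrt{n_m}\,N\Lambda^3\right)\log(2/\eta)\right]
\label{main}
\end{equation}
operations, including those which load the data. It stores $O(2^m+w\log w+\Lambda)$ words and uses no quantum random access memory. The implied constants depend only on $d$ and on the cost of evaluating $\Phi$.
\end{result}

The choice $m=H$ has $n_m=1$ and gives the cost quoted in the abstract. Smaller values of $m$ save memory.

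The second result concerns CNF-SAT. This is the problem of deciding whether $C$ clauses in $\nu$ Boolean variables can all be satisfied, each clause being the OR of any number of variables or their negations.

\begin{result}
Fix $0<\beta\le1/2$, $\delta>0$ and $1/3\le\chi\le1$. Consider the search problems without spindown in which $M=N^3$, $\eps=1/N$, and the motion, given as part of the input, is planar and periodic with at most $N^\delta$ harmonics and speed at most $\beta$. Suppose that a classical (quantum) algorithm solves all of them in time $O(M^\chi)$ with probability at least $2/3$. Then for every $\chi'>\chi$, a classical (quantum) algorithm solves CNF-SAT with the same probability in time $2^{\chi'\nu}(\nu C)^{O(1)}$.
\end{result}

\section{Stepping in the parameter space}

We step from the centre of a region of parameter space to the centres of its parts. Once the data have been demodulated for the centre of a small region, all the signals in that region vary slowly, and few samples are needed to filter them. Trading resolution in this way is the idea behind butterfly algorithms (Michielssen \& Boag 1996; Ying 2009). We need a version in which a single branch can be followed cheaply and the errors do not grow along it.

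\subsection{Halving the sampling rate}

For a sequence on a grid of spacing $h$, we use the norm $\|y\|^2=h\sum_t|y(t)|^2$. Let $I_p$ interpolate from the grid $2h\mathbb Z$ to the grid $h\mathbb Z$ as follows (Deslauriers \& Dubuc 1989). The given values are kept. At a new point $t$ we use the polynomial through the $2p$ nearest given points, which yields $\sum_ka_ky(t+kh)$. The sum is over odd $k$ with $|k|<2p$, and the weights $a_k=a_{-k}$ are real. We need two facts about $I_p$.

First, \emph{neither $I_p$ nor its adjoint $I_p^*$ increases the norm}. To see this, put $a(u)=\sum a_ke^{iku}$. Polynomials of degree below $2p$ are reproduced, so $a(u)=1+O(u^{2p})$. Also $a(u+\pi)=-a(u)$. Thus $a'$ has zeros of order at least $2p-1$ at $0$ and at $\pi$. Being a nonzero trigonometric polynomial of degree at most $2p-1$, it has no other zeros. Hence $a$ falls monotonically from $1$ to $-1$ on $[0,\pi]$, and $|a|\le1$. By Parseval's theorem, the sum of squares at the new points is at most that at the old ones. Since the spacing has been halved, the assertion follows.

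Secondly, let $g=e^{-i\psi}$, where $\psi$ is real on the real axis. Suppose that $\psi$ is analytic, with $|\psi'|\le1/(4h)$, within a distance $4ph$ of a new point $t$. Then
\begin{equation}
|g(t)-(I_pg)(t)|\le2^{-p} .
\label{interp}
\end{equation}
Indeed, the remainder in polynomial interpolation is at most
\[
\left[1\cdot3\cdots(2p-1)\,h^p\right]^2\max_{|u-t|\le2ph}\frac{|g^{(2p)}(u)|}{(2p)!},
\]
where $u$ is real. The first factor is at most $(ph)^{2p}$, by the inequality between the arithmetic and geometric means. On a circle of radius $2ph$ about $u$ we have $|g|\le e^{p/2}$. Cauchy's estimate therefore bounds the second factor by $e^{p/2}(2ph)^{-2p}$. The product is $(\sqrt e/4)^p<2^{-p}$.

\subsection{The steps}

For $0\le\ell\le H$, divide the box into \emph{cells of level} $\ell$, with sides $\min(2^\ell,K_i)$. Their number is
\begin{equation}
n_\ell=\prod_i\max(1,2^{-\ell}K_i),\qquad n_0=M,\quad n_H=1 .
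\end{equation}
A cell of level $\ell\ge1$ splits into $n_{\ell-1}/n_\ell\ge2$ cells of the next lower level, which we call its children. Write $w=2^{\ell_*}$, and assign to level $\ell$ the time grid of spacing $h_\ell=2^{-\max(\ell,\ell_*)}$.

Fix a template $\theta$. For $\ell\le m$ let $\theta_\ell$ be the centre of the cell of level $\ell$ that contains it, and for $\ell>m$ put $\theta_\ell=\theta_m$. In particular $\theta_0=\theta$. We start from
\[
y_H(t_j)=\sqrt N\,x_j\,e^{-i\Phi(t_j;\theta_H)} ,
\]
extended by zero, which has norm $\|x\|$. Step $\ell$ is defined by
\begin{equation}
v_\ell(t)=y_\ell(t)\,e^{-i[\Phi(t;\theta_{\ell-1})-\Phi(t;\theta_\ell)]},\qquad
y_{\ell-1}=\begin{cases}I^*_{p_\ell}v_\ell,&\ell>\ell_*,\\ v_\ell,&\ell\le\ell_*,\end{cases}
\label{step}
\end{equation}
where $p_\ell=q+\ell-\ell_*$. No step increases the norm. For $\ell\le m$, the sequence $y_\ell$ depends only on the cell of level $\ell$, and so it is shared by all the templates in that cell.

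Step $\ell>\ell_*$ widens the support by less than $2p_\ell h_\ell$ at each end. By equation~(\ref{w}),
\begin{equation}
\sum_{\ell>\ell_*}4p_\ell h_\ell\le\frac4w\sum_{k\ge1}(q+k)2^{-k}=\frac{4(q+2)}w\le\sigma .
\end{equation}
Thus all the supports lie in $[-1/4,5/4]$, and all the complex points needed for equation~(\ref{interp}) lie within $\sigma$ of $[0,1]$.

\subsection{Accuracy and cost of the steps}

Consider the sums
\[
Z_\ell=h_\ell\sum_ty_\ell(t)\,e^{-i[\Phi(t;\theta)-\Phi(t;\theta_\ell)]} .
\]
At the top, $Z_H=Z(\theta)$. At the bottom, $Z_0=h_0\sum_ty_0(t)$ is the number we compute. For $\ell\le\ell_*$ we have $Z_{\ell-1}=Z_\ell$. For $\ell>\ell_*$, put $\psi=\Phi(\cdot;\theta)-\Phi(\cdot;\theta_{\ell-1})$ and $g=e^{-i\psi}$. The definition of the adjoint gives
\[
Z_\ell-Z_{\ell-1}=h_\ell\sum_tv_\ell(t)\,[g(t)-(I_{p_\ell}g)(t)] .
\]
Each coordinate of $\theta$ is within $2^{\ell-2}=1/(4h_\ell)$ of that of $\theta_{\ell-1}$. By equation~(\ref{lip}), we may therefore use equation~(\ref{interp}). Only the new points contribute, and their number in the support, multiplied by $h_\ell$, is at most $3/4+h_\ell\le1$. The Schwarz inequality gives $|Z_\ell-Z_{\ell-1}|\le2^{-p_\ell}\|x\|$. Summing over the levels,
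\begin{equation}
|Z_0-Z(\theta)|\le2^{-q}\|x\|\le\tfrac12\eps\|x\| .
\label{acc}
\end{equation}

Next we allow for rounding, with the data scaled so that $\|x\|=1$. All entries of the sequences are at most $\sqrt N$ in modulus. Each step involves a number of roundings polynomial in $N$ and $q$, and later steps do not amplify the error. Words of $O(\Lambda)$ bits therefore keep the total rounding error below $\eps/2$. The computed number $\tilde Z(\theta)$ is a definite function of the template and satisfies $|\tilde Z-Z|\le\eps\|x\|$. We call a template \emph{marked} if $|\tilde Z|\ge\rho$. To solve the search problem it is enough to find a marked template whenever there is one.

The sequence $y_\ell$ has $O(1/h_\ell)$ entries. Hence step $\ell\le m$ costs
\begin{equation}
O(w)\quad\hbox{if }\ell\le\ell_*,\qquad O(p_\ell2^\ell)\quad\hbox{if }\ell>\ell_* ,
\label{cost}
\end{equation}
and the final sum costs $O(w)$. The steps above level $m$ contain no phase factor. They merge into one fixed filter, whose coefficients are computed classically in advance. Adding up the widths as before shows that each $x_j$ contributes to $O(\Lambda)$ entries of $y_m$. Thus $y_m$ can be accumulated in one pass through the data, in $O(N\Lambda)$ operations, without storing any longer sequence. We call this pass the \emph{loading}.

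If the whole tree of cells is traversed on an ordinary computer, with $m=H$, every $\tilde Z(\theta)$ is obtained in $O(wM+N\Lambda^2)$ operations. This follows from equation~(\ref{cost}), because $n_\ell\le4^{-\ell}M$ for $2^\ell\le K_2$ and $n_\ell=2^{-\ell}N$ otherwise. The classical gain over the FFT is thus only a logarithm. The quantum gain is much larger.

\section{The quantum search}

\subsection{Amplitude amplification}

We use the following theorem of Yoder, Low \& Chuang (2014). Suppose that a unitary $U$, applied to the zero state, sets a flag qubit with probability $\lambda$. Let $L$ be odd and $0<\zeta\le1$. There is a circuit, depending only on $U$, $L$ and $\zeta$, which sets the flag with probability
\begin{equation}
1-\zeta^2\,T_L\!\left(T_{1/L}(1/\zeta)\sqrt{1-\lambda}\right)^2 ,
\end{equation}
where $T_k(\cosh u)=\cosh ku$ defines the Chebyshev functions. The circuit uses $U$ or $U^{-1}$ a total of $L$ times, together with $L-1$ phase shifts conditioned on the flag or on the zero state. The flagged part of its output is proportional to that of $U$.

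Choose $1/\zeta=\cosh(L\sqrt{\lambda_0})$. If $\lambda\ge\lambda_0$, then $\lambda\ge\tanh^2\sqrt{\lambda_0}$, so the argument of $T_L$ lies in $[0,1]$ and $|T_L|\le1$. The flag is therefore set with probability at least
\begin{equation}
\tanh^2(L\sqrt{\lambda_0})\qquad\hbox{whenever }\lambda\ge\lambda_0 .
\label{amp}
\end{equation}

\subsection{Searching the cells}

We place one search inside another, level by level. Nested searches go back to Cerf, Grover \& Williams (2000), and search on trees with costly edges is treated in general by Vihrovs (2025). A constant factor lost at each of $\log_2N$ levels would amount to a power of $N$. Aaronson \& Ambainis (2005) avoided such a loss, in the search of a spatial grid, by amplifying only weakly at each level. We borrow their idea, and use equation~(\ref{amp}) so that the number of marked templates need not be known.

A template is labelled by its cell of level $m$ and by one digit for each subsequent choice of a child. We build circuits $\A_\ell$, $0\le\ell\le m$, with the following properties.
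\begin{itemize}
\item $\A_\ell$ reads the label of a cell of level $\ell$ and the sequence $y_\ell$, and changes neither.
\item It acts on the lower digits and the flag. All other work space is returned to zero.
\item When the lower digits and the flag start at zero, the flag is set only together with the label of a marked template. If the cell contains one, the flag is set with probability at least a number $P_\ell$ given below.
\end{itemize}

The circuit $\A_0$ sums $y_0$, flips the flag if the template is marked, and undoes the sum. Thus $P_0=1$. Given $\A_{\ell-1}$, define $U_\ell$ by the following sequence:
\begin{enumerate}
\item apply Hadamard gates to the digit which selects the child;
\item compute $y_{\ell-1}$ from $y_\ell$ by equation~(\ref{step});
\item apply $\A_{\ell-1}$;
\item undo the computation of $y_{\ell-1}$.
\end{enumerate}
The last stage clears the register exactly, because $\A_{\ell-1}$ changes neither that register nor the label of the child. The arithmetic is made reversible by computing, copying and uncomputing each entry (Bennett 1973), at a constant factor in cost. The positions of the words read and written are the same for every cell, and only the phase factors depend on the label. This is why no quantum random access memory is needed.

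If the cell contains a marked template, $U_\ell$ sets the flag with probability at least $\lambda_0=P_{\ell-1}n_\ell/n_{\ell-1}$. We obtain $\A_\ell$ by amplifying $U_\ell$ with an odd length $L_\ell$. The conditional phase shifts involve only the digits and the flag, and cost $O(1)$ operations each. By equation~(\ref{amp}), the three properties hold with
\begin{equation}
P_\ell=\tanh^2\!\left(L_\ell\sqrt{P_{\ell-1}n_\ell/n_{\ell-1}}\right).
\label{rec}
\end{equation}

It remains to choose the lengths. Let $G_\ell$ be the largest power of $3$ not exceeding $3\sqrt{M/n_\ell}/(\ell+3)$. This last expression equals $1$ at $\ell=0$, and at each level it grows by a factor of at least $3\sqrt2/4>1$. Hence $L_\ell=G_\ell/G_{\ell-1}$ is an odd integer, possibly $1$. The numbers $g_\ell=G_\ell\sqrt{n_\ell/M}$ satisfy
\begin{equation}
\frac1{\ell+3}<g_\ell\le\frac3{\ell+3},\qquad
\frac{g_\ell^2}{g_{\ell-1}^2}=\frac{L_\ell^2\,n_\ell}{n_{\ell-1}} .
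\label{g}
\end{equation}
Since $\coth^2u=1+1/\sinh^2u\le1+1/u^2$, equation~(\ref{rec}) gives
\[
\frac{g_\ell^2}{P_\ell}\le\frac{g_{\ell-1}^2}{P_{\ell-1}}+g_\ell^2 .
\]
The losses at the different levels therefore add, and their sum converges:
\begin{equation}
\frac{g_m^2}{P_m}\le1+\sum_{\ell\ge1}\frac9{(\ell+3)^2}\le4 .
\end{equation}

Finally, we form the uniform superposition of the $n_m$ cells of level $m$, load $y_m$, apply $\A_m$, and undo the loading. The samples $x_j$ enter as classical constants in the gates. If there is a marked template, the flag is set with probability at least $\lambda_0=g_m^2/(4n_m)=G_m^2/(4M)$. We amplify this circuit with the least odd $L\ge\lambda_0^{-1/2}\ln(2/\sqrt\eta)$ and measure. As $1-\tanh^2u\le4e^{-2u}$, a marked template is found with probability at least $1-\eta$.

\subsection{The number of operations}

We suppress the common factor $\log(2/\eta)$, so that $LG_m=O(\sqrt M)$. The circuit $\A_\ell$ or its inverse is used $LG_m/G_\ell$ times. By equation~(\ref{g}), this number is
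\begin{equation}
O\left[(\ell+3)\sqrt{n_\ell}\,\right].
\end{equation}
Each use is accompanied by one computation and one erasure of $y_\ell$. Using equation~(\ref{cost}), we find four contributions.

(i) The final sums and the steps with $\ell\le\ell_*$ cost $O(w)$ each. Since $n_\ell\le2^{-\ell}M$, their total is $O(w\sqrt M)$.

(ii) For the steps with $\ell>\ell_*$ and $2^{\ell-1}\le K_3$, at least three sides are halved at each lower level, so that $n_{\ell-1}\le8^{1-\ell}M$. Their total is at most a constant times
\begin{equation}
\sqrt M\,\sum_{\ell\ge1}(\ell+2)(q+\ell)\,2^\ell\,2^{-3\ell/2}=O(q\sqrt M),
\label{key}
\end{equation}
and $q\le w$.

(iii) For the remaining steps, $2^{\ell-1}>K_3$ and so $\sqrt{n_{\ell-1}}\le2^{1-\ell}N$. Each level contributes $O(N\Lambda^2)$, and the total is $O(N\Lambda^3)$.

(iv) The loadings cost $O[(m+3)\sqrt{n_m}\,N\Lambda]$.

The sum of these is within the bound~(\ref{main}). At any moment we hold one sequence for each level $\ell\le m$, or $O(2^m+w\log w)$ words, and $O(\Lambda)$ further words suffice for computing an entry. This proves Result 1.

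Equation~(\ref{key}) shows why the method works. Going up one level doubles the length of the data to be handled, but it divides the number of visits by about $\sqrt8$. The frequency and the two angles in the sky provide just enough dimensions for the series to converge.

Two extensions follow directly. The loudest template is found, to within $O(\eps\|x\|)$, by bisection on $\rho$ in $O(q)$ runs. The antenna patterns of a ground-based detector are combinations of five fixed functions of time, with coefficients depending on $\n$ (Jaranowski et al. 1998). Carrying five weighted copies of the data through the same steps therefore gives the two sums that make up the ${\cal F}$ statistic, at a constant factor in cost.

\subsection{Circular motion of the detector}

As an illustration, take one circular orbit and no spindown, as in Dhurandhar (2011). Then $\sigma=1/(2\pi)$. As the highest frequency is raised, all three sides grow in proportion to $N$, and $M$ grows as $N^3$. Choosing $2^m$ of order $N^{2/3}\Lambda^2$ makes the second term in equation~(\ref{main}) of order $N^{3/2}$. Leaving out logarithms, the comparison is as follows, even for $\eps=1/N$.

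\begin{center}
\begin{tabular}{lcc}
\hline
Method & Operations & Qubits\\
\hline
FFT in frequency or azimuth & $N^3$ & none\\
Gao et al. (2022) & $N^2$ & $N$\\
Result 1 & $N^{3/2}$ & $N^{2/3}$\\
\hline
\end{tabular}
\end{center}

The same exponents hold for any fixed superposition of harmonic motions. The rotation of the Earth reduces $\sigma$, and so raises $w$, by a factor of a few hundred.

A fixed tolerance also has a simple meaning. By equation~(\ref{acc}), the error before rounding is a linear filter of norm at most $\eps/2$. It changes the response to a signal, and the standard deviation in white noise, by at most this fraction of their matched values. For $\eps=10^{-3}$ and one orbit, $w=512$. With $N\sim10^{10}$ and $M\sim10^{23}$, Grover search with one FFT per iteration needs some $10^{18}$ operations, against $10^{25}$ classically. With $m=H$, the two terms in equation~(\ref{main}) are each below $10^{15}$. These figures indicate scales only. They omit the constant factors, the excess of a cubic bank over an optimal one, and the cost of error correction.

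\section{Limits on further improvement}

We now prove Result 2, by constructing a motion and a data train for which a template crosses the threshold exactly when a given formula can be satisfied. The encoding of formulae in trigonometric polynomials goes back to Plaisted (1984). Here we must ensure that the number of templates is hardly larger than the number $2^\nu$ of assignments.

\subsection{From a formula to a trigonometric polynomial}

Fix a large integer $b$, and then a small $\gamma>0$. If $C>2^{\gamma\nu}$, trying all the assignments takes time polynomial in $\nu C$. We may therefore assume that $C\le2^{\gamma\nu}$ and that $\nu$ is large. We call a quantity \emph{moderate} if it is at most $2^{\kappa\nu}$ for large $\nu$, where $\kappa\to0$ as $\gamma\to0$ with $b$ fixed.

Divide the variables into $R=3J$ blocks of $b$ variables, where $J=\lceil\nu/(3b)\rceil$, adding dummy variables if necessary. A block takes a value $v\in\{0,\dots,B-1\}$, where $B=2^b$. We represent this value by the angle $\alpha=v/B$ modulo $1$.

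For each set $X$ of values, choose a real trigonometric polynomial $f_X(\alpha)$, with rational coefficients, such that
\begin{align*}
|f_X(\alpha)-1|&\le1/10\quad\hbox{if $\alpha$ is within $1/(2B)$ of some $v/B$ with $v\notin X$},\\
|f_X(\alpha)+1|&\le1/10\quad\hbox{if $\alpha$ is within $1/(4B)$ of some $v/B$ with $v\in X$}.
\end{align*}
The two closed sets are disjoint, so Weierstrass's theorem provides $f_X$. This finite family of polynomials depends only on $b$. For a given clause, let $f_j=f_X(\alpha_j)$, where $X$ is the set of values of block $j$ that satisfy the clause.

We need a polynomial of low degree which tests whether no block satisfies the clause. We use a standard construction (cf. Kahn, Linial \& Samorodnitsky 1996; Buhrman et al. 1999). With $k_0=\lceil\gamma\nu\rceil$, put
\[
F(z)=\prod_{j=1}^{k_0}\left(1-\frac zj\right)\frac{T_u\big((R-z)/(R-k_0)\big)}{T_u\big(R/(R-k_0)\big)} .
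\]
Then $F(0)=1$, and $F$ vanishes at $1,\dots,k_0$. At the integers $k_0<z\le R$, the product is at most $(eR/k_0)^{k_0}$ in modulus and the numerator is at most $1$. The denominator is at least $\frac12(1+\sqrt{k_0/R})^u\ge2^{u\sqrt{k_0/R}-1}$. Hence $|F|\le1/(8C)$ at $1,\dots,R$, for a degree
\[
k_1=k_0+u=O\left[\nu\sqrt\gamma\,\log(1/\gamma)\right].
\]
For signs $s_j=\pm1$, expand $F\big(\sum_j(1-s_j)/2\big)$ in products of distinct signs. Each product has at most $k_1$ factors, so the number $Y$ of products is moderate. Each coefficient is at most $1$ in modulus, since it is an average of numbers $\pm F$.

The $f_j$ are only close to $\pm1$. We correct for this with the series used by Sherstov (2013),
\[
{\rm sign}\,f=f\sum_{i\ge0}\binom{2i}i4^{-i}(1-f^2)^i .
\]
Its coefficients are at most $1$, and $|1-f^2|\le1/4$ when $f$ is within $1/10$ of $\pm1$. Substitute $s_j={\rm sign}\,f_j$ in each product, and keep the terms of total order at most $k_2$ in the quantities $1-f_j^2$. There are at most $2^{i+k_1}$ terms of order $i$. The error in one product is thus at most
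\[
(1.1)^{k_1}\sum_{i>k_2}2^{i+k_1}4^{-i}\le4^{k_1}2^{-k_2}.
\]
With $k_2=2k_1+\lceil\log_2(8CY)\rceil$, the error in $F$ is at most $1/(8C)$.

Let $V(\alpha)$ be the sum, over the clauses, of the squares of these truncated polynomials. It has two properties.

(a) If the formula cannot be satisfied, then $V>3/4$ for \emph{every} $\alpha$. To see this, round each $\alpha_j$ to a nearest multiple of $1/B$. The resulting assignment violates some clause. For that clause all the $f_j$ are within $1/10$ of $1$, and its contribution is at least $(7/8)^2$.

(b) If the values $v_j$ satisfy the formula, and each $\alpha_j$ is within $1/(4B)$ of $v_j/B$, then $V\le C/(4C)^2\le1/16$.

The frequencies of $V$ lie in the set $S$ of vectors $a\in\mathbb Z^R$ with $\sum|a_j|\le k$, for an integer $k=O(k_2)$. Since $k/\nu\to0$ as $\gamma\to0$, the size $|S|\le\binom{2R+k}k$ is moderate. Moreover, $V$ is a sum of a moderate number of products of $O(k_2)$ fixed polynomials, with bounded coefficients. Its Fourier coefficients can therefore be computed in moderate time, and the sum of their moduli is at most a moderate integer $V_0$. Put
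\begin{equation}
Q(\alpha)=V_0-V(\alpha)=\sum_{a\in S}Q_a\,e^{-2\pi i\,a\cdot\alpha},\qquad 0\le Q\le V_0 .
\end{equation}

\subsection{The motion and the data}

We give each $a\in S$ a time and a position, both linear in $a$ apart from a constant. First choose positive integers $e_1,\dots,e_R$ in turn, so that $a\cdot e\ne0$ for every nonzero integer vector with $\sum|a_j|\le2k$. Such a vector excludes at most one value of $e_j$, where $j$ is its last nonzero entry. The $e_j$ can thus be taken moderate and found in moderate time. Multiply them all by $2k$, and let $E$ be the least power of two with $E\ge4k(1+\max e_j)$.

Now label the blocks by $j=(\mu,i)$, with $\mu=0,1,2$ and $1\le i\le J$, and put $P=8B$. With a number $\xi$ to be fixed below, define
\[
\tau_{0i}=\frac{e_{0i}+P^{-i}}E,\qquad \tau_{1i}=\frac{e_{1i}}E,\qquad \tau_{2i}=\frac{e_{2i}}E,
\]
\[
{\bf d}_{0i}=0,\qquad{\bf d}_{1i}=\xi P^{-i}\,\hat{\bf X},\qquad{\bf d}_{2i}=\xi P^{-i}\,\hat{\bf Y},
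\]
where $\hat{\bf X}$ and $\hat{\bf Y}$ are orthogonal unit vectors. The times $t_a=\frac12+\sum a_j\tau_j$ lie in $[1/4,3/4]$. They are multiples of $1/(EP^J)$, and any two differ by at least $(2k-2k/P)/E\ge1/E$. In particular $|S|\le E$.

We require that $\rv(t_a)=\sum a_j{\bf d}_j$, a vector of length at most $k\xi$. To achieve this, put $D=E^2$ and
\[
\rv(t)=\sum_{a\in S}{\bf c}_a\left[\frac{\sin\pi D(t-t_a)}{D\sin\pi(t-t_a)}\right]^2 .
\]
This motion is planar and periodic, and has fewer than $D$ harmonics. The linear equations for the ${\bf c}_a$ have unit diagonal, and the other entries in each row sum to at most $|S|E^2/(4D^2)\le1/2$. They therefore have a solution with $|{\bf c}_a|\le2k\xi$. Each kernel has nonnegative Fourier coefficients which sum to $1$. Hence $|\rv|,|\rv'|\le35k\xi DE$ within a distance $\sigma=1/(2\pi D)$ of the real axis. We take $1/\xi$ to be the least power of two for which this bound is at most $\beta$. Both $D$ and $1/\xi$ are moderate.

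Put $U=2P^J/\xi$ and $W=4\pi EU$, and let $N$ be the least power of two with $N\ge8PW$. Divide each of the ranges of $\omega=\omega_0\in[0,W]$ and of the two polar angles into $N$ equal parts, so that $M=N^3$. A change of one part in each coordinate alters $\partial_z\Phi=\omega(1+\rv'\cdot\n)$ by at most $7W/N<1$, so equation~(\ref{lip}) holds.

Each $t_a$ is a sampling time. We take the sample there to be $Q_a$, and all the other samples to be zero. By Parseval's theorem $\|x\|\le V_0$. For all $\omega$ and $\n$ we then have
\begin{equation}
\sqrt N\,|Z|=Q(\alpha),\qquad\alpha_j=\frac\omega{2\pi}\,(\tau_j+{\bf d}_j\cdot\n).
\label{ZQ}
\end{equation}

\subsection{The outcome of the search}

If the formula cannot be satisfied, property (a) gives $\sqrt N|Z|<V_0-3/4$ for all templates.

Suppose instead that the values $v_{\mu i}$ satisfy it. Put $u_\mu=\sum_i8v_{\mu i}P^{i-1}<P^J$, and choose
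\[
\omega=2\pi E(u_0+U),\qquad
\n\cdot\hat{\bf X}=\frac{2\pi u_1}{\xi\omega},\qquad
\n\cdot\hat{\bf Y}=\frac{2\pi u_2}{\xi\omega}.
\]
Then $\omega\le W$, and both components of $\n$ are at most $1/2$, so this is a point in the search range. Equation~(\ref{ZQ}) gives $\alpha_{\mu i}=u_\mu P^{-i}$ modulo $1$, which is within $1/P$ of $v_{\mu i}/B$. Moving to the nearest template changes $\omega$ by at most $W/(2N)$ and $\n$ by at most $5/N$. As $|\tau_j|,|{\bf d}_j|\le1$, each $\alpha_j$ changes by at most $W/N\le1/P$. Since $2/P=1/(4B)$, property (b) gives $\sqrt N|Z|\ge V_0-1/16$ for this template.

Choose $\rho$ so that $\sqrt N\rho$ is within $1/10$ of $V_0-2/5$. We have $N\ge2^{\nu/3}$, so for small $\gamma$ the margin $\sqrt N\eps\|x\|\le V_0/\sqrt N$ tends to zero. So does the effect of rounding the $Q_a$ and the ${\bf c}_a$ to $O(\log N)$ bits. The search therefore decides whether the formula can be satisfied. For small $\gamma$ we also have $D\le N^\delta$.

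Apart from moderate factors, $M$ equals $P^{3J}$, and so equals $2^{(1+3/b)\nu}$. The instance is written down in a time equal to $M^{1/3}$ times a moderate factor. Taking $b$ large and then $\gamma$ small brings the total time below $2^{\chi'\nu}$. This proves Result 2.

It has been conjectured that CNF-SAT admits no classical exponent below $1$ (Cygan et al. 2016) and no quantum exponent below $1/2$ (Buhrman, Patro \& Speelman 2021). It matters here that the clauses may have any width. The exponential time hypotheses for clauses of fixed width were refuted in 2026, whereas the classical conjecture just quoted is reported to remain open (MIT Hardness Group et al. 2026). On the instances above, $w=O(N^\delta\log N)$, and Result 1 gives the time $M^{1/2+\delta/3+o(1)}$, with $\delta$ as small as we please. If the two conjectures hold, then for general motions the exponent of our algorithm is the best possible, and its advantage over every classical algorithm is essentially quadratic.

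\section{Concluding Remarks}

Stepping through the parameter space lets neighbouring templates share a short sequence of demodulated data. We have shown that a quantum search can keep this sharing at every scale. The coherent all sky search then costs of order $\sqrt M$ operations, together with a term almost linear in the length of the data. For circular motion, this improves on the earlier quantum algorithms by a factor of order $\sqrt N\log N$.

The scope of the results should be kept in mind. Result 1 needs a fault-tolerant quantum computer far larger than any that exists, and we have not optimised its constants. Result 2 is an unconditional reduction, but it gives a lower bound only under the conjectures quoted. It also uses specially chosen motions and data. It does not exclude a faster classical method for the actual orbit of the Earth, or for data consisting of Gaussian noise and a single signal. Whether such a method can save a power of $M$ at the full coherent sensitivity remains an open question.

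\end{document}
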